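\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rmk}[subsection]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Maeda's conjecture for the four-punctured line]{Maeda's conjecture for a positive proportion of four-punctured lines in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

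\begin{abstract}
On $\mathbb P^1-\{0,1,t,\infty\}$ over $\F_q$ there are, up to constant twist, $q$ irreducible rank two local systems with non-trivial unipotent monodromy at each puncture. Experiments of Kontsevich suggest that they usually form just four Galois orbits, which is a function field analogue of Maeda's conjecture. We prove this for more than $6/7$ of all $t$ when $q$ is a large odd power of $2$. The four trace fields then have degree exactly $q/4$. For the same $q$, the Hecke algebra is a single field of degree $q$ for more than $6/7$ of the prime levels of degree three. For every large power of $2$, all trace fields have degree $\gg q$ outside an arbitrarily small proportion of the curves. The proofs rest on a congruence modulo $4$ which bounds from below the ramification of the trace fields in terms of an auxiliary Drinfeld module over $\F_2[T]$.
\end{abstract}

\maketitle
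\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $q=2^n$ with $n\ge2$, and put $k=\F_q$. By a \emph{level} we mean a monic square-free cubic $\fn\in k[x]$. Removing $\infty$ and the zeros of $\fn$ from $\mathbb P^1_k$ gives a curve $X_\fn$ of genus zero with four geometric cusps. We write $r=r(\fn)\in\{0,1,3\}$ for the number of roots of $\fn$ in $k$.

\begin{defn}
Fix an odd prime $\ell$. We denote by $\mathscr L(\fn)$ the set of isomorphism classes of irreducible rank two $\overline{\Q}_\ell$-local systems on $X_\fn$ which have determinant $\overline{\Q}_\ell(-1)$, non-trivial unipotent monodromy at every cusp, and trivial Frobenius action on the inertia invariants at $\infty$.
\end{defn}

The last condition only chooses between a local system and its constant quadratic twist. By the Langlands correspondence, $\mathscr L(\fn)$ has $q$ elements and carries an action of $\Gal(\overline\Q/\Q)$. The size of an orbit is the degree of its \emph{trace field}, the number field generated by the Frobenius traces. The Atkin--Lehner signs force at least $r+1$ orbits, and one expects that typically nothing else separates them. We call $\fn$ a \emph{Maeda level} if $\mathscr L(\fn)$ consists of exactly $r+1$ orbits, each of size $q/(r+1)$.

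\begin{thm}\label{thm:main}
Let $n$ be sufficiently large.
\begin{enumerate}
\item If $n$ is odd, then $x(x+1)(x+t)$ is a Maeda level for more than $6/7$ of the $t\in k-\{0,1\}$. For these $t$ the local systems on $\mathbb P^1-\{0,1,t,\infty\}$ form four Galois orbits, with trace fields of degree $q/4$.
\item If $n$ is odd, then more than $6/7$ of the irreducible cubics are Maeda levels. For these, all $q$ local systems are Galois conjugate.
\item If $n$ is even, then more than $5/14$ of the levels with $r=1$ are Maeda levels.
\end{enumerate}
The same proportions hold if we also require all the trace fields to be totally ramified at $2$.
\end{thm}

\begin{rmk}
For the levels in (2), the rational Hecke algebra is a field of degree $q$, so the Jacobian of the Drinfeld modular curve $X_0(\fn)$ is simple over $k(x)$. The levels are detected by an explicit criterion, Theorem~\ref{thm:ram}, which asks only for the rank of an $n\times n$ matrix over $\F_2$.
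\end{rmk}

If a bounded number of orbits is allowed, the proportion can be taken arbitrarily close to one, for either parity of $n$.

\begin{thm}\label{thm:bounded}
For each $\delta>0$ there is an integer $\Lambda$ with the following property. Let $n$ be sufficiently large and let $r\in\{0,1,3\}$. For all but a proportion $\delta$ of the levels with $r$ roots, every element of $\mathscr L(\fn)$ has trace field of degree at least $q/\Lambda$. In particular there are then at most $\Lambda$ Galois orbits.
\end{thm}

Our method is specific to characteristic two. It does not show that Maeda levels have density one, and it does not determine the Galois groups of the trace fields.

\subsection{Context}
Maeda's conjecture \cite{HM} predicts that the cuspidal eigenforms of level one and given weight are all Galois conjugate. In square-free level $N$ the orbits are likewise expected to be nearly as large as the Atkin--Lehner signs permit. The proven bounds are much smaller. For instance, in fixed weight and prime level $N$ there is an orbit of size $\gg\log\log N$ \cite{BPR}, and one of size $\gg\log N$ for a set of primes of positive lower density \cite{BM}. The papers \cite{BM,LS} find large orbits through congruences. We do the same, but our congruence produces wild ramification.

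Over function fields, Kontsevich \cite[\S0.1]{Ko} computed the Hecke operators for $\mathbb P^1-\{0,1,t,\infty\}$ in odd characteristic, and observed that their characteristic polynomials typically have four irreducible factors of nearly equal degree. Lam \cite{La1,La2} took this up as an analogue of Maeda's conjecture. The main theorem of \cite{La1} treats rank two local systems with infinite monodromy at the cusps, on curves of a fixed type in characteristic $p$. It says that only finitely many of their trace fields have bounded degree and are unramified at $p$. This applies in every genus and characteristic, but gives no rate of growth. Theorems~\ref{thm:main} and~\ref{thm:bounded} give the exact degree, respectively its order of magnitude, in the example which motivated that work. We know of no earlier family of spaces of newforms of square-free level and unbounded dimension for which the number of orbits predicted by Maeda's conjecture has been established.

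The Hecke operators in cubic level were studied by Gekeler \cite{Ge} and by Papikian and Wei \cite{PW}. For split levels, uit de Bos \cite{UdB} proved a corrected form of Kontsevich's formulas in all characteristics. Our Proposition~\ref{prop:line} is a variant of these formulas.

\subsection{Sketch of proof of Theorem~\ref{thm:main}}
After a translation, $\fn=x^3+\alpha x^2+\beta$. Let $1+\eps(s)$ be the Frobenius trace of a member of $\mathscr L(\fn)$ at $x=1/s$. We show that
\[
\eps(s)^2\equiv 2\Tr(\alpha\beta s^4)+2\,\eps(\alpha s^2+\beta s^4)\pmod 4 .
\]
Now iterate $s\mapsto\alpha s^2+\beta s^4$. If the trace term is first non-zero after $m-1$ steps, then $\eps(s)$ has $2$-adic valuation $1-2^{-m}$, so $2^m$ divides the degree of the trace field.

The map being iterated defines a Drinfeld $\F_2[T]$-module. Asking that $m$ can be taken as large as possible amounts to a primitive point problem in the sense of Lang and Trotter \cite{LT}, with one obstruction for each prime $P$ of $\F_2[T]$. For $n$ odd and $r\neq1$ the two primes of degree one never obstruct. Primes of moderate size are handled by Weil's bound. For large primes we use the argument of Gupta and Murty \cite{GM}, which requires many independent points, whereas we are given one. We obtain more by pulling back the corresponding points of isogenous Drinfeld modules, and then average over the isogeny graph.

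\subsection{Notation}
We write $\Tr$ for the trace from $k$ to $\F_2$, and fix an embedding $\overline\Q\subset\overline\Q_\ell$. Congruences are taken in the ring of all algebraic integers. A unique translation of $x$ removes the linear term of a level, so we always assume
\[
\fn=x^3+\alpha x^2+\beta .
\]
This is square-free exactly when $\beta\ne0$.

\section{Automorphic forms of cubic level}

Let $\pi=1/x$ and $\mathcal O=k[[\pi]]$. The vertices of the Bruhat--Tits tree of $k((\pi))$ are the balls $u+\pi^j\mathcal O$. Let $\mathcal H$ be the space of $\overline\Q$-valued cuspidal harmonic cochains on this tree which are invariant under $\Gamma_0(\fn)\subset\GL_2(k[x])$. For $f\in\mathcal H$, write $f(j,u)$ for its value on the edge from $u+\pi^j\mathcal O$ to $u+\pi^{j-1}\mathcal O$; its value on the opposite edge is $-f(j,u)$. Set $\nu(u)=q-1$ if the coefficient of $\pi$ in $u$ is zero, and $\nu(u)=-1$ otherwise.

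We use the following known facts. The first is the Langlands correspondence \cite{Dr,Laf}, together with the absence of cusp forms for levels of degree at most two. For the others see \cite[Theorem~1.4 and \S\S1, 2.3, 2.4]{PW}.

\begin{thm}\label{thm:known}\hfill
\begin{enumerate}
\item The normalized eigenforms for the Hecke operators $\mathsf T_\fm$, with $\fm\in k[x]$ monic, form a basis of $\mathcal H$ and are in bijection with $\mathscr L(\fn)$. The eigenvalues $a(\fm)$ are algebraic integers and are multiplicative in $\fm$. For a prime $\mathfrak p\nmid\fn$, the Frobenius trace at $\mathfrak p$ is $a(\mathfrak p)$, and $a(\mathfrak p^2)=a(\mathfrak p)^2-q^{\deg\mathfrak p}$.
\item We have $\dim\mathcal H=q$, and the $q$ operators $\mathsf T_{x+y}$, $y\in k$, form a $\mathbb Z$-basis of the Hecke algebra.
\item A normalized eigenform has the expansion
\[
f(j,u)=q^{2-j}\sum_{\deg\fm\le j-2}a(\fm)\,\nu(\fm u).
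\]
\item It is an eigenvector for each Atkin--Lehner involution $W_\fd$, $\fd\mid\fn$, with eigenvalue $w_\fd=\pm1$. If $\fd$ is prime then $w_\fd=-a(\fd)$.
\end{enumerate}
\end{thm}

Fix a normalized eigenform $f$, and write $a_y=a(x+y)$ for $y\in k$.

\begin{lem}\label{lem:reflect}
Let $\fn=\fd D$ with $\fd,D$ monic, and let $z,\bar z\in k[x]$ satisfy $\fd z\bar z\equiv1\pmod D$. Then
\[
f(j,z/D)=-w_\fd\, f(7-\deg\fd-j,\ \bar z/D).
\]
\end{lem}

\begin{proof}
Write $\fd z\bar z+bD=1$. The matrix $g=\left(\begin{smallmatrix}\fd\bar z&b\\ \fn&\fd z\end{smallmatrix}\right)$ has determinant $\fd$ and represents $W_\fd$. Since
\[
g(z/D+\xi)=\bar z/D+\fd/(\fn^2\xi),
\]
it sends the vertex $z/D+\pi^i\mathcal O$ to the vertex $\bar z/D+\pi^{6-\deg\fd-i}\mathcal O$. Take $i=j$ and $i=j-1$.
\end{proof}

By Theorem~\ref{thm:known}(3), we have $f(j,u)=0$ for $j\le1$ and $f(2,u)\equiv-1\pmod q$. The lemma with $D=1$ gives $f(3,0)=f(4,0)=0$. The vanishing of $f(3,0)$ says that
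\begin{equation}\label{eq:sum}
\sum_{y\in k}a_y=-1 .
\end{equation}
Substituting this into the expansion for $j=3$, we find
\[
\Phi(u_1,u_2):=f(3,u_1\pi+u_2\pi^2)=
\begin{cases}a_{u_2/u_1}&\text{if }u_1\ne0,\\ 1&\text{if }u_1=0,\ u_2\ne0,\\ 0&\text{if }u_1=u_2=0.\end{cases}
\]

\begin{lem}\label{lem:lower}
There are at least $r+1$ Galois orbits in $\mathscr L(\fn)$.
\end{lem}

\begin{proof}
By Theorem~\ref{thm:known}(1) and (2), the $a_y$ are linearly independent as functions on $\mathscr L(\fn)$. Since $q>r$, it follows from \eqref{eq:sum} that the constant function and the $r$ functions $a_e$ with $\fn(e)=0$ are linearly independent. They take the values $\pm1$, so they are constant on orbits.
\end{proof}

For $v=(v_1,v_2,v_3)\in k^3$ put
\[
\Psi(v)=\Phi\bigl(v_2^2+v_1v_3,\ \beta v_1^2+\alpha v_2^2+v_2v_3\bigr).
\]
This is unchanged when $v$ is multiplied by an element of $k^\times$.

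\begin{prop}\label{prop:line}
Let $\fm=x^2+m_1x+m_0$, and let $L_\fm\subset\mathbb P^2(k)$ be the line $m_0v_1+m_1v_2+v_3=0$. Then
\[
a(\fm)\equiv-\sum_{v\in L_\fm}\Psi(v)\pmod q .
\]
\end{prop}

\begin{proof}
Identify $v$ with $v_1\pi+v_2\pi^2+v_3\pi^3$. The equation of $L_\fm$ is the coefficient of $\pi$ in $\fm v$. For $\fm'$ monic of degree at most two, the sum of $\nu(\fm'v)$ over the corresponding plane in $k^3$ is $q^2(q-1)$ if $\fm'=\fm$, and zero otherwise. Since $f(4,0)=0$, Theorem~\ref{thm:known}(3) gives $a(\fm)=\sum_{v\in L_\fm}f(4,v)$. It remains to show that $f(4,v)\equiv-\Psi(v)\pmod q$.

There is a unique polynomial $z$ of degree at most two with
\[
z/\fn=v_1\pi+v_2\pi^2+v_3\pi^3+v_4\pi^4+\cdots,
\]
and here $v_4=\alpha v_3+\beta v_1$. Let $\mathcal K$ be the space of $h=h_0+h_1x+h_2x^2$ such that $hz$ is congruent to a constant modulo $\fn$. This condition says that $(h_0,h_1,h_2)$ is orthogonal to $(v_1,v_2,v_3)$ and $(v_2,v_3,v_4)$. Take for $h$ the cross product of these two vectors. It spans $\mathcal K$ if $\dim\mathcal K=1$, and is zero otherwise. We have $h_2=v_2^2+v_1v_3$, $h_1=v_1v_4+v_2v_3$, and
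\[
h/\fn\equiv h_2\pi+(h_1+\alpha h_2)\pi^2\pmod{\pi^3}.
\]
Hence $f(3,h/\fn)=\Psi(v)$. Now apply Lemma~\ref{lem:reflect} to the fraction $z/\fn$ in lowest terms, so that $\fd=\gcd(z,\fn)$.

If $\fd=1$, then $\mathcal K$ is spanned by the inverse of $z$ modulo $\fn$, and $f(4,v)=-f(3,h/\fn)$. If $\fd\neq1$, then $\mathcal K$ consists of the multiples of $\fn/\fd$ of degree at most two. When $\fd=x+e$ we get $\Psi(v)=f(3,1/(x+e))=a_e$, while $f(4,v)=a_ef(2,\bar z/D)\equiv-a_e$. When $\deg\fd\ge2$, both $h$ and $f(4,v)$ vanish.
\end{proof}

\section{A congruence modulo four}

For $s\in k$ define
\[
B(s)=\alpha s^2+\beta s^4,\qquad c(s)=s+B(s),\qquad \lambda(s)=\Tr(\alpha\beta s^4).
\]
These maps are $\F_2$-linear, and
\begin{equation}\label{eq:c}
c(1/y)=\fn(y)/y^4,\qquad \lambda(s)=\Tr(\alpha\,c(s)).
\end{equation}

\begin{defn}
Let $V\subset k$ be the kernel of $c$. Let $U\subset k$ be the largest $B$-stable subgroup on which $\lambda$ vanishes.
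\end{defn}

By \eqref{eq:c}, we have $|V|=r+1$ and $V\subset U$. Put $\eps(s)=a_{1/s}-1$ for $s\ne0$, and $\eps(0)=0$.

\begin{prop}\label{prop:cong}
For every $s\in k$,
\[
\eps(s)^2\equiv2\lambda(s)+2\,\eps(B(s))\pmod4 .
\]
\end{prop}

\begin{proof}
If $s\in V$ then $\eps(s)\in\{0,-2\}$, $\lambda(s)=0$ and $B(s)=s$, so the congruence holds. For the remaining $s$ we apply Proposition~\ref{prop:line} to the tangents and chords of the conic through the points $p_y=(1,y,y^2)$. Note that $\Psi(p_y)=\Phi(0,\fn(y))$ is $0$ if $y$ is a root of $\fn$, and $1$ if not.

\emph{Step 1: tangents.} Let $s\notin V$, $y=1/s$ and $c=c(s)$. The line $L_{(x+y)^2}$ consists of $p_y$ and the points $(\rho,1+y\rho,y^2\rho)$ with $\rho\in k$. At the latter, $\Psi$ equals $a_w$ with $w=\alpha+y^2\rho+\fn(y)\rho^2$. We have $c\cdot(w+\alpha)=\xi^2+\xi$ for $\xi=\fn(y)\rho/y^2$. So $w$ runs twice through the solutions of $\Tr(cw)=\lambda(s)$, and
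\[
a_y^2\equiv-1-2\sum_{\Tr(cw)=\lambda(s)}a_w\pmod 4 .
\]
By \eqref{eq:sum}, for either value of $\lambda(s)$ this becomes
\begin{equation}\label{eq:square}
a_y^2\equiv1+2\lambda(s)+2S\pmod4,\qquad S=\sum_{\Tr(cw)=1}a_w .
\end{equation}
In particular $2\mid\eps(s)^2$ for all $s\in k$. Therefore $2\mid\eps(s)\eps(s')$ for all $s,s'\in k$.

\emph{Step 2: chords.} Let $y\ne z$ be non-zero, and put $w_0=yz/(y+z)$. The line $L_{(x+y)(x+z)}$ consists of $p_y$, $p_z$ and the points $p_y+\rho p_z$ with $\rho\in k^\times$. At the latter, $\Psi$ equals $a_w$ with
\[
w=w_0+\frac{\fn(y)\rho^{-1}+\fn(z)\rho}{(y+z)^2}.
\]
We claim that the sum of $\Psi$ over this line is congruent to $a_{w_0}$ modulo $2$.
\begin{itemize}
\item If neither $y$ nor $z$ is a root, then $p_y,p_z$ contribute $2$. The involution $\rho\mapsto\fn(y)/(\fn(z)\rho)$ preserves $w$ and has exactly one fixed point, at which $w=w_0$.
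\item If exactly one is a root, then $w$ runs through $k-\{w_0\}$, and the sum is $-a_{w_0}$ by \eqref{eq:sum}.
\item If both are roots, the sum is $(q-1)a_{w_0}$.
\end{itemize}
Thus $a_ya_z\equiv a_{w_0}\pmod2$. As $1/w_0=1/y+1/z$, the end of Step 1 gives
\begin{equation}\label{eq:add}
\eps(s+s')\equiv\eps(s)+\eps(s')\pmod2
\end{equation}
for distinct non-zero $s,s'$. The other cases of \eqref{eq:add} are trivial.

\emph{Step 3.} The sum $S$ has $q/2$ terms, which is an even number. By \eqref{eq:add} we get $S\equiv\eps\bigl(\sum_{\Tr(cw)=1}w^{-1}\bigr)\pmod 2$. In $k$ we compute
\[
\sum_{w\ne0}\Tr(cw)\,w^{-1}=\sum_{i=0}^{n-1}c^{2^i}\sum_{w\ne0}w^{2^i-1}=c .
\]
So $S\equiv\eps(c(s))\equiv\eps(s)+\eps(B(s))\pmod2$. Insert this in \eqref{eq:square} and use $\eps(s)^2=a_y^2-1-2\eps(s)$.
\end{proof}

\begin{thm}\label{thm:ram}
In the trace field of any element of $\mathscr L(\fn)$, every prime above $2$ has ramification index divisible by $q/|U|$. If $U=V$, then $\fn$ is a Maeda level and its trace fields are totally ramified at $2$.
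\end{thm}

\begin{proof}
Write $q/|U|=2^m$; for the first assertion we may assume $m\ge1$. Let $U_j=\bigcap_{i<j}\ker(\lambda\circ B^i)$, with $U_0=k$. Each $U_{j+1}$ has index at most two in $U_j$. Since $U_{j+1}=\ker\lambda\cap B^{-1}U_j$, the chain is constant as soon as two consecutive terms agree. Hence $U_m=U\ne U_{m-1}$. Choose $s\in U_{m-1}-U_m$ and put $s_j=B^j(s)$. Then $\lambda(s_j)=0$ for $j<m-1$, and $\lambda(s_{m-1})=1$.

Let $\val$ be any valuation of $\overline\Q$ with $\val(2)=1$. All values of $\eps$ have valuation at least $1/2$, so Proposition~\ref{prop:cong} gives $\val\eps(s_{m-1})=1/2$. If $j<m-1$ and $\val\eps(s_{j+1})<1$, it gives $2\val\eps(s_j)=1+\val\eps(s_{j+1})$. By descending induction,
\[
\val(a_{1/s}-1)=1-2^{-m}.
\]
This proves the first assertion.

If $U=V$, every orbit therefore has at least $q/(r+1)$ elements. There are $q$ elements in all and, by Lemma~\ref{lem:lower}, at least $r+1$ orbits. So there are exactly $r+1$ orbits, and each degree equals the ramification index $q/(r+1)$.
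\end{proof}

The parity of $n$ enters through the next lemma.

\begin{lem}\label{lem:parity}
Suppose $\alpha\neq0$, and let $s\in k^\times$.
\begin{enumerate}
\item If $B(s)=0$, then $\lambda(s)\equiv n\pmod 2$ when $r\ne1$, and $\lambda(s)\equiv n+1\pmod 2$ when $r=1$.
\item If $c(s)\in V-\{0\}$, then $\lambda(s)\equiv n\pmod2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Here $s^2=\alpha/\beta$, so $\lambda(s)=\Tr(\alpha^3/\beta)$. Let $v_1,v_2,v_3$ be the roots of $\beta X^3+\alpha X+1$, and put $\theta=v_1/v_2+v_2/v_3+v_3/v_1$. Even permutations of the roots fix $\theta$, and odd ones send it to an element $\theta'$. The elementary symmetric functions of the $v_i$ are $0,\alpha/\beta,1/\beta$, from which one finds $\theta+\theta'=1$ and $\theta\theta'=1+\alpha^3/\beta$. That is,
\begin{equation}\label{eq:theta}
\theta^2+\theta=1+\alpha^3/\beta .
\end{equation}
So $\Tr(1+\alpha^3/\beta)=0$ exactly when Frobenius permutes the $v_i$ evenly, which happens exactly when $r\ne1$.

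(2) The substitution $(\alpha,\beta,s)\mapsto(\mu\alpha,\mu^3\beta,s/\mu)$ preserves $\lambda(s)$ and divides both $c(s)$ and $V$ by $\mu$. We may thus assume $c(s)=1$ and $c(1)=0$. Then $\alpha=1+\beta$, and $1=c(s)=\sigma+\beta\sigma^2$ with $\sigma=s^2+s$. Hence $\beta=\sigma^{-2}+\sigma^{-1}$ has trace zero. By \eqref{eq:c}, $\lambda(s)=\Tr(\alpha)=\Tr(1)$.
\end{proof}

\section{A family of Drinfeld modules}

From now on $\alpha=1$. Let $A=\F_2[T]$ and $|N|=2^{\deg N}$, and let $\tau$ be the squaring map. Consider the Drinfeld module
\[
\phi_T=B=\tau+\beta\tau^2
\]
over $\mathbb G_m=\operatorname{Spec}\F_2[\beta^{\pm1}]$. Note that $c=\phi_{T+1}$. If $N$ is prime to $T$, then $\phi_N(X)$ has linear coefficient $1$, and its leading coefficient is a power of $\beta$. So its kernel $\phi[N]\cong(A/N)^2$ is finite \'etale over $\mathbb G_m$, and the non-zero $N$-torsion points are units away from $\beta=0,\infty$. In this section $\beta$ is a variable and $F=\overline\F_2(\beta)$.

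\subsection{The two boundary points}\label{ss:local}
Let $N$ be prime to $T$, of degree $d\geq 1$. At $\beta=\infty$, rescaling by $\beta^{1/3}$ turns $\phi_T$ into $\beta^{-1/3}\tau+\tau^2$, which has good reduction. Hence $F(\phi[N])/F$ is tamely ramified there, and each non-zero $N$-torsion point is a unit times $\beta^{-1/3}$.

At $\beta=0$ we use the Tate uniformization of \cite{Dr}, which is explicit here. Let $K=\overline\F_2((\beta))$ with $\ord\beta=1$, and embed $\overline F$ in $\overline K$. Put $b_0=1$, and let $b_i\in K$ be the solution of positive valuation of $b_i=b_i^2+\beta b_{i-1}^4$. Then $\ord b_i=(4^i-1)/3$. The series $E(z)=\sum b_iz^{2^i}$ is entire and satisfies $\phi_T(E(z))=E(z^2)$. Also $\ord E(z)=\ord z$ whenever $\ord z>-1$.

By its Newton polygon, $E$ has $2^i$ zeros of valuation $-2^i$ for each $i\ge0$, and no other non-zero zeros. The zero $\omega$ of valuation $-1$ lies in $K$, and $\omega+1/\beta$ is integral. Counting shows that $\ker E=\{M(\tau)\omega:M\in A\}$.

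Choose $\eta_N$ with $N(\tau)\eta_N=\omega$, and a generator $\zeta_N\in\overline\F_2$ of $\ker N(\tau)\cong A/N$. Then $E(\zeta_N),E(\eta_N)$ is a basis of $\phi[N]$, and every $N$-torsion point has valuation at least $-1/2$. Since $\ord\eta_N=-2^{-d}$, the extension $K(\eta_N)/K$ is totally ramified of degree $|N|$. Its Galois group is $\ker N(\tau)$, acting on $\eta_N$ by translation. Therefore $K(\phi[N])=K(\eta_N)$, and inertia acts on $\phi[N]$ through the full group of upper unipotent matrices in this basis. Finally, $1/\omega$ and $1/\eta_N$ are uniformizers of the two fields, and $d\omega=d\eta_N$. So the different exponent is $2|N|-2$.

The first part of the next proposition is a case of the well-known irreducibility of Drinfeld modular curves. We include a proof since it is short.

\begin{prop}\label{prop:mono}
For $N$ prime to $T$, the group $G_N=\Gal(F(\phi[N])/F)\subset\GL_2(A/N)$ contains $\SL_2(A/N)$. The field $F(\phi[N])$ has genus at most $|G_N|$.
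\end{prop}

\begin{proof}
Let $P^j$ be a prime power exactly dividing $N$. Suppose the submodule of $\phi[P]$ generated by $E(\zeta_P)$ were Galois stable. The product of its non-zero elements would lie in $F$, be a unit at every place other than $\infty$, and vanish at $\infty$. This is impossible, so some $g\in G_N$ moves this submodule.

By \S\ref{ss:local}, $G_N$ contains the upper unipotent subgroup of the factor $\SL_2(A/P^j)$. In a suitable basis, this subgroup and its conjugate by $g$ are the upper and lower unipotent subgroups. These generate $\SL_2(A/P^j)$, which proves the first assertion.

The ramification at $0$ and $\infty$ contributes at most $2|G_N|$ and $|G_N|$, respectively, to the Riemann--Hurwitz formula. So the genus is at most $1+|G_N|/2\le|G_N|$.
\end{proof}

Write $\wp(\xi)=\xi^2+\xi$. In a finite extension of $K$, every integral element is in the image of $\wp$.

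\begin{lem}\label{lem:AS}
Let $P$ be a prime of degree $d\ge2$, and let $0\ne s\in\phi[P]$. Then $\beta s^4\notin\wp\bigl(F(s,\phi[T+1])\bigr)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:mono}, the extension $F(s,\phi[T+1])/F(s)$ has group $S_3$. Its only quadratic subextension is given by \eqref{eq:theta}. If the lemma were false, then $\beta s^4+1/\beta$ or $\beta s^4$ would lie in $\wp(F(s))$. The non-zero elements of $\phi[P]$ are conjugate, so the same alternative would hold for all of them.

The first alternative fails for $s=E(\zeta_P)\in K$, since then $\beta s^4$ is integral and $1/\beta\notin\wp(K)$.

For the second, take $s=E(\eta_P^{2^{d-1}})$, of valuation $-1/2$. The torsion point $\phi_T(s)=s^2(1+\beta s^2)$ has valuation at least $-1/2$. Hence $\beta s^4+1/\beta=(1+\beta s^2)^2/\beta$ is integral, and so is $\beta s^4+\omega$. The second alternative would thus give $\omega=\wp(\xi)$ with $\xi\in K(\eta_P)$. Write $1=M_1P+M_2(T+1)$ and $N=P\cdot(T+1)$. Then $\eta=M_1(\tau)\xi+M_2(\tau)\eta_P$ satisfies $N(\tau)\eta=\omega$, so $\ord\eta=-2^{-d-1}$. This cannot happen in an extension of $K$ of degree $2^d$.
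\end{proof}

\subsection{Isogenies}\label{ss:isog}
Let $Q\ne T$ be a prime of degree $d$. A \emph{line} in $\phi[Q]$ is a submodule $C\cong A/Q$. Put
\[
\iota_C(X)=X\prod_{0\ne u\in C}(1+X/u)=\sum_{i=0}^d\iota_iX^{2^i}.
\]
This is an isogeny from $\phi$ to a Drinfeld module $\phi'$. Comparing the lowest and highest coefficients in $\iota_C\phi_T=\phi'_T\iota_C$ gives
\[
\phi'_T=\tau+\beta_C\tau^2,\qquad\beta_C=\beta^{|Q|}\iota_d^{-3}.
\]
The line $C'=\iota_C(\phi[Q])$ satisfies $\iota_{C'}\iota_C=\phi_Q$, so $(\beta,C)\mapsto(\beta_C,C')$ is an involution. We also define
\[
\gamma_C=\sum_{i=0}^d\bigl(\iota_i\,\beta_C^{1/4}\bigr)^{2^{-i}},\qquad B^*(u)=u^{1/2}+(\beta u)^{1/4}.
\]
These constructions also make sense for $\beta\in k^\times$. If moreover $C$ is \emph{rational}, meaning stable under $\Gal(\bar k/k)$, then for $s,u\in k$ we have
\begin{equation}\label{eq:adj}
\Tr(u\,B(s))=\Tr(B^*(u)\,s),\qquad \Tr\bigl(\beta_C\,\iota_C(s)^4\bigr)=\Tr(\gamma_C\,s).
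\end{equation}

\begin{lem}\label{lem:indep}
Let $Q_1,\dots,Q_h$ be distinct primes different from $T$, and let $C_i\subset\phi[Q_i]$ be lines over $\overline F$. If $M_i\in A$ and $\sum_iM_i(B^*)\gamma_{C_i}=0$, then every $M_i$ is zero.
\end{lem}

\begin{proof}
We show that $M_1=0$. Put $Q=Q_1$ and $d=\deg Q$. By Proposition~\ref{prop:mono}, an automorphism of $\overline F/F$ can move $C_1$ to any line in $\phi[Q]$ while fixing the other $C_i$. So $M_1(B^*)$ kills $\gamma_C+\gamma_{\tilde C}$ for any two lines $C,\tilde C\subset\phi[Q]$. Take the lines generated by $E(\zeta_Q)$ and by $E(\eta_Q)$.

For $C$, all the $\iota_i$ are integral and $\iota_d$ is a unit. So $\ord\beta_C=2^d$. The term $i=d$ of $\gamma_C$ has strictly smallest valuation, and $\ord\gamma_C=1/4$.

The line $\tilde C$ has $2^i$ elements of valuation $-2^{i-d}$ for each $0\le i<d$. So $\ord\iota_i=2^{-d}(4^i-1)/3$ and $\ord\beta_{\tilde C}=2^{-d}$. The $i$-th term of $\gamma_{\tilde C}$ has valuation $2^{-d-i}\bigl(\frac{4^i-1}3+\frac14\bigr)$. This is strictly smallest for $i=0$, so $\ord\gamma_{\tilde C}=2^{-d-2}$.

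Thus $u=\gamma_C+\gamma_{\tilde C}$ has $0<\ord u<1$. On such elements $B^*$ halves the valuation. The iterates of $u$ therefore have distinct valuations, and $M_1=0$.
\end{proof}

\section{Counting bad primes}

Now let $\beta\in k^\times$, and view $k$ as an $A$-module through $\phi$. The groups $V\subset U$ attached to $x^3+x^2+\beta$ are submodules. We say that a prime $P$ is \emph{bad} for $\beta$ if $U$ contains a non-zero element killed by $P$.

Let $\Sigma_r\subset k^\times$ be the set of $\beta$ for which $x^3+x^2+\beta$ has $r$ roots in $k$, and put $\kappa_0=\frac13$, $\kappa_1=\frac12$, $\kappa_3=\frac16$. We use Weil's bound in the following form. A geometrically connected finite \'etale cover of $\mathbb G_m$, of degree $\Delta$ and genus $g$, has $q+O(g\sqrt q+\Delta)$ points over $k$.

\begin{prop}\label{prop:small}
We have $|\Sigma_r|=\kappa_rq+O(\sqrt q)$. If $\deg P\ge2$, the number of $\beta\in\Sigma_r$ for which $P$ is bad is at most
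\[
\frac{\kappa_r\,q}{|P|(|P|-1)}+O\bigl(|P|^3\sqrt q\bigr),
\]
with an absolute implied constant.
\end{prop}

\begin{proof}
Regard $r$ as a function of $\beta$. The functions $1$, $r$ and $r(r-1)$ count the $k$-points above $\beta$ on the covers $Y_i\to\mathbb G_m$, $i=0,1,2$, where $Y_i$ parametrizes ordered $i$-tuples of distinct non-zero elements of $\phi[T+1]$. These covers are geometrically connected by Proposition~\ref{prop:mono}. The indicator functions of $\Sigma_0,\Sigma_1,\Sigma_3$ are
\[
1-r+\tfrac13r(r-1),\qquad r-\tfrac12r(r-1),\qquad\tfrac16r(r-1).
\]
This gives the first assertion.

Let $Y_i'\to Y_i$ parametrize in addition a non-zero $s\in\phi[P]$, and let $Y_i''\to Y_i'$ be the double cover $\wp(\xi)=\beta s^4$. Both curves are geometrically connected, by Proposition~\ref{prop:mono} and Lemma~\ref{lem:AS}. The curve $Y'_i$ has degree $O(|P|^2)$ over $\mathbb G_m$ and genus $O(|P|^4)$. By \S\ref{ss:local} the poles of $\beta s^4$ are bounded by those of $1/\beta$, so $Y_i''$ also has genus $O(|P|^4)$.

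Let $\Omega$ be the set of pairs $(\beta,s)$ with $\beta\in\Sigma_r$ and $0\ne s\in\phi[P]\cap k$. Weil's bound for these curves gives
\[
|\Omega|=\kappa_rq+O(|P|^4\sqrt q),\qquad\sum_{\Omega}(-1)^{\lambda(s)}=O(|P|^4\sqrt q).
\]
The condition $s\in U$ has indicator function $|P|^{-1}\sum_{s'\in As}(-1)^{\lambda(s')}$. So it holds for $\kappa_rq/|P|+O(|P|^4\sqrt q)$ pairs in $\Omega$. Each $\beta$ for which $P$ is bad accounts for at least $|P|-1$ of them.
\end{proof}

Call a prime $P$ \emph{large} if $|P|>q^{1/10}$.

\begin{prop}\label{prop:large}
Let $\mathcal B\subset k^\times$ be the set of $\beta$ which have a large bad prime. Then $|\mathcal B|=o(q)$ as $n\to\infty$.
\end{prop}

\begin{proof}
Fix a set $\mathcal Q$ of $R$ primes different from $T$. Implied constants may depend on $\mathcal Q$, and we take $n$ so big that no prime of $\mathcal Q\cup\{T\}$ is large. We first discard two sets of size $o(q)$.

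\emph{Step 1.} Let $\mathcal E_1$ be the set of $\beta$ such that $\phi[P]\subset k$ for some large $P$. Such a $P$ has $|P|\le\sqrt q$, and such a $\beta$ splits completely in the cover of $\mathbb G_m$ defined by the splitting field of $\phi_P$. If there is any such $\beta$, this cover has constant field $k$ and group $G_P$. By Proposition~\ref{prop:mono} and Weil's bound, the number of such $\beta$ for a given $P$ is at most
\[
\frac{q+1+2|G_P|\sqrt q}{|G_P|}=O\bigl(q|P|^{-3}+\sqrt q\bigr).
\]
There are $O(\sqrt q/n)$ primes with $|P|\le\sqrt q$. Summing over the large ones gives $|\mathcal E_1|=o(q)$.

\emph{Step 2.} Let $\mathcal E_2$ be the set of $\beta$ which have rational lines $C_i\subset\phi[Q_i]$, for distinct $Q_1,\dots,Q_{20}\in\mathcal Q$, such that the $\gamma_{C_i}$ generate a $B^*$-stable subgroup of $k$ of order at most $q^{9/10}$. Put $\mu=\lfloor9n/200\rfloor$, so that $2^{20(\mu+1)}>q^{9/10}$. By the pigeonhole principle, such lines satisfy
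\begin{equation}\label{eq:rel}
\sum_{i=1}^{20}M_i(B^*)\gamma_{C_i}=0
\end{equation}
for some non-zero tuple $(M_i)$ with all $\deg M_i\le\mu$.

Fix the $Q_i$, and let $Y\to\mathbb G_m$ be the cover parametrizing $(\beta,C_1,\dots,C_{20})$. It is geometrically connected by Proposition~\ref{prop:mono}. The left side of \eqref{eq:rel} defines an element $g$ of the perfection of $\mathcal O(Y)$, and $g\neq0$ by Lemma~\ref{lem:indep}. If the $2^j$-th powers of the $\gamma_{C_i}$ lie in $\mathcal O(Y)$, then so does $g^{2^{j+2\mu}}$. Let $H$ bound the pole orders of $\beta$ and of the $\gamma_{C_i}$ at the boundary points of $Y$. The map $B^*$ preserves this bound, so it also holds for $g$. Hence $g$ has $O(4^\mu)$ zeros on $Y$. Summing over the tuples $(M_i)$ and $(Q_i)$, we get
\[
|\mathcal E_2|=O(2^{22\mu})=O(q^{99/100}).
\]

\emph{Step 3.} Let $\mathcal Q_\beta$ be the set of $Q\in\mathcal Q$ for which some rational line $C\subset\phi[Q]$ has $\beta_C\in\mathcal B$. We claim that $|\mathcal Q_\beta|<200$ if $\beta\notin\mathcal E_1\cup\mathcal E_2$.

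For each $Q\in\mathcal Q_\beta$ choose such a line $C$, and a large prime $P$ which is bad for $\beta_C$. The isogeny $\iota_C$ identifies $\phi[P]\cap k$ with $\phi'[P]\cap k$. These modules are non-zero. As $\beta\notin\mathcal E_1$, they are simple, of order $|P|$. So $\phi'[P]\cap k$ lies in the module $U$ attached to $\beta_C$. By \eqref{eq:adj}, the element $\gamma_C$ and all its iterates under $B^*$ are orthogonal to $\phi[P]\cap k$ for the trace pairing.

If twenty primes $Q$ led to the same $P$, their elements $\gamma_C$ would generate a $B^*$-stable group of order at most $q/|P|<q^{9/10}$. This contradicts $\beta\notin\mathcal E_2$. Since $|k|=q$, at most nine large $P$ have $\phi[P]\cap k\ne0$. Thus $|\mathcal Q_\beta|\le9\cdot19$, which proves the claim.

\emph{Step 4.} Let $n_Q(\beta)$ be the number of rational lines in $\phi[Q]$. The group $\SL_2(A/Q)$ is doubly transitive on lines. Proposition~\ref{prop:mono} and Weil's bound therefore give, for $Q\neq Q'$,
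\[
\sum_\beta n_Q=q+o(q),\qquad\sum_\beta n_Qn_{Q'}=q+o(q),\qquad\sum_\beta n_Q^2=2q+o(q).
\]
In particular $\sum_\beta\bigl(\sum_{Q\in\mathcal Q}n_Q-R\bigr)^2=Rq+o(q)$.

Let $I$ be the number of triples $(\beta,Q,C)$ with $\beta\in\mathcal B$, $Q\in\mathcal Q$ and $C\subset\phi[Q]$ a rational line. By the Cauchy--Schwarz inequality,
\[
I\ge R|\mathcal B|-q\sqrt R-o(q).
\]
By the involution of \S\ref{ss:isog}, $I$ is also the number of triples with $\beta\in k^\times$ arbitrary and $\beta_C\in\mathcal B$. Steps 1--3 and Cauchy--Schwarz give
\[
I\le\sum_{\beta\notin\mathcal E_1\cup\mathcal E_2}\ \sum_{Q\in\mathcal Q_\beta}n_Q(\beta)+o(q)\le(200q)^{1/2}(2Rq)^{1/2}+o(q).
\]
Hence $\limsup|\mathcal B|/q\le21/\sqrt R$. Since $R$ was arbitrary, the proposition follows.
\end{proof}

\section{Proofs of main results}

Affine changes of the coordinate $x$ preserve $\mathscr L(\fn)$ with its Galois action. A level with $\alpha\ne0$ is carried to the form $x^3+x^2+\beta$ by exactly one such change, and only $O(q^2)$ levels have $\alpha=0$. Similarly, each $\beta\in\Sigma_3$ arises from $x(x+1)(x+t)$ for exactly six values of $t$, and at most two values of $t$ give $\alpha=0$. So in both theorems it is enough to compute proportions within the sets $\Sigma_r$.

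\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Theorem~\ref{thm:ram}, we need to bound the proportion of $\beta\in\Sigma_r$ with $U\ne V$. For such a $\beta$ there are a prime $P$ and an element $s\in U-V$ with $\phi_P(s)\in V$. Then $c(s)=\phi_{T+1}(s)$ is a non-zero element of $U$ killed by $P$. So one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda$ vanishes at the non-zero root of $B$;
\item[(b)] there is $s\in k$ with $c(s)\in V-\{0\}$ and $\lambda(s)=0$;
\item[(c)] some prime of degree at least two is bad for $\beta$.
\end{enumerate}

The error terms in Proposition~\ref{prop:small}, summed over $|P|\le q^{1/10}$, amount to $O(q^{9/10})$. Together with Proposition~\ref{prop:large}, this bounds the proportion of $\beta\in\Sigma_r$ satisfying (c) by $o(1)$ plus
\begin{align*}
\sum_{\deg P\ge2}\frac1{|P|(|P|-1)}
&\le\frac1{12}+\frac2{56}+\frac3{240}+\frac6{992}+\frac9{4032}+\sum_{d\ge7}\frac1{d(2^d-1)}\\
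&<0.1421<\frac17 .
\end{align*}
If $n$ is odd and $r\ne1$, Lemma~\ref{lem:parity} excludes (a) and (b). This proves parts (1) and (2).

Suppose $n$ is even and $r=1$. Lemma~\ref{lem:parity} again excludes (a). To bound (b), let $Z\to\mathbb G_m$ parametrize the points $s$ with annihilator $(T+1)^2$. Let $Z'\to Z$ be the double cover which chooses an element of $\phi[T+1]-\{0,c(s)\}$. By Proposition~\ref{prop:mono} both curves are geometrically connected, so each has $q+O(\sqrt q)$ points over $k$.

The $k$-points of $Z'$ all lie over $\Sigma_3$, with two of them above each $k$-point of $Z$ over $\Sigma_3$. So $Z$ has $q/2+O(\sqrt q)$ points over $\Sigma_3$. It has none over $\Sigma_0$, hence $q/2+O(\sqrt q)$ over $\Sigma_1$, where its non-empty fibres have two points. Thus (b) holds for at most $q/4+O(\sqrt q)$ elements of $\Sigma_1$, a proportion $\frac12+o(1)$. For large $n$, the proportion with $U=V$ therefore exceeds $\frac12-\frac17=\frac5{14}$.
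\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Theorem~\ref{thm:ram}, it suffices to bound $|U|$ outside a set of at most $\delta q/10$ values of $\beta$. By Propositions~\ref{prop:small} and~\ref{prop:large}, there is $L=L(\delta)$ such that, for large $n$, at most $\delta q/20$ values of $\beta$ have a bad prime with $|P|>L$.

Fix a prime $P$ and $j\ge1$. We claim that the curve of pairs $(\beta,s)$, where $s$ has annihilator $P^j$, is geometrically irreducible. For $P\ne T$ this follows from Proposition~\ref{prop:mono}. For $P=T$ the curve is $\beta\,B^{j-1}(s)^2=1$, of degree $2^{2j-1}$ in $s$. Give $\beta$ valuation $-1$ at $\beta=\infty$. Newton polygons show that the roots $s$ have valuation $v_j$ there, where $v_1=1/2$ and $v_{i+1}=(1+v_i)/4$. The denominator of $v_j$ is $2^{2j-1}$, so the polynomial is irreducible over $F$. This proves the claim.

The curve thus has $q+o(q)$ points over $k$. If one element of $k$ has annihilator $P^j$, then at least $|P|^j/2$ do. So this happens for at most $2q/|P|^j+o(q)$ values of $\beta$. Choose $j$ with $\sum_{|P|\le L}2|P|^{-j}<\delta/20$. For large $n$, and outside at most $\delta q/10$ values of $\beta$, the module $U$ is then killed by $N=\prod_{|P|\le L}P^{j}$. Hence $|U|\le|N|^2$, and we may take $\Lambda=|N|^2$.
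\end{proof}

\end{document}
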